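\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{{\bf Sound Attenuation and the Bulk Viscosity Bound\\ for General Scalar Potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damping of sound in plasmas dual to black branes supported by any number of scalar fields with potential $U$, in any dimension. We derive an exact formula for $\zeta/\eta-2(1/p-v_s^2)$, the quantity which Buchel conjectured to be non-negative, and use it to determine its sign. If $\ln(-U)$ is convex, Buchel's bound holds at every temperature at which the brane has no growing homogeneous mode. If $\ln(-U)$ is concave, there is no such mode and the opposite inequality holds. In both cases equality requires a Chamblin--Reall background. For unrestricted potentials, $\zeta/\eta$ can take any positive value at fixed speed of sound. Nevertheless, stable plasmas with a conformal high temperature limit obey the bound on average.
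\end{abstract}

\section{Introduction}

Near the deconfinement temperature the quark-gluon plasma is far from conformal, and its hydrodynamic description requires a bulk viscosity $\zeta$ as well as a shear viscosity $\eta$. Both enter the dispersion relation of sound. For a neutral fluid in $p$ spatial dimensions, with temperature $T$ and entropy density $s$,
\be
\omega(q)=v_sq-i\,\frac{\eta}{Ts}\left(\frac{p-1}{p}+\frac{\zeta}{2\eta}\right)q^2+\mathcal{O}(q^3),
\qquad v_s^2=\frac{d\ln T}{d\ln s}.
\label{sound}
\ee
The speed of sound follows from the equation of state, while the viscosities are much harder to obtain at strong coupling. One would therefore like to know what the former implies about the latter.

In plasmas dual to Einstein gravity with scalar fields, $\eta/s=1/4\pi$ \cite{shear}. Springer \cite{Springer} derived gauge invariant sound mode equations for any number of scalars, with the aim of finding similarly universal behavior in $\zeta$. He solved them for a scalar proportional to $\ln g_{xx}$, which is the Chamblin--Reall case \cite{CR}. Gubser, Pufu and Rocha \cite{GPR} reduced the Kubo formula for one scalar to a single differential equation. Later, Eling and Oz \cite{EO} expressed $\zeta$ through the horizon values $\phi_0$ of the scalars,
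\be
\frac{\zeta}{\eta}=\left|\frac{d\phi_0}{d\ln s}\right|^2,
\label{EO}
\ee
where the derivative is taken at fixed sources. Their formula was reconciled with the Kubo formula in \cite{BGK,BCE}, and we take it as our starting point.

The main candidate for a universal statement is Buchel's conjecture \cite{Buchel} that
\be
X\equiv\frac{\zeta}{\eta}-2\left(\frac1p-v_s^2\right)\geq0 .
\label{bound}
\ee
This bound is saturated by D$p$-branes and other Chamblin--Reall backgrounds \cite{GPR,saturate}. Yarom \cite{Yarom} verified it at leading order in the high temperature expansion about a conformal theory. At lower temperatures it has been examined model by model, mostly numerically. It holds in the $\mathcal{N}=2^*$ plasma and in improved holographic QCD \cite{holds}, but fails in other models \cite{GPR,Attems}. In $\mathcal{N}=4$ plasma compactified on a hyperbolic surface, it was found to fail at every temperature examined \cite{Violation}. The sign of $X$ is not apparent from (\ref{EO}), and we know of no earlier general criterion which fixes it away from perturbative limits.

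Here we obtain such a criterion. We call a brane \emph{stable} if it has no growing homogeneous, isotropic mode; this does not require positive specific heat. For the backgrounds specified in section 2 we prove the following.
\begin{enumerate}
\item For every stable brane, $X$ is given by the exact formula (\ref{main}).
\item If $\ln(-U)$ is convex, every stable brane has $X\geq0$. If $\ln(-U)$ is concave, every brane is stable and has $X\leq0$. In both cases the inequality is strict unless the scalars are linear in $\ln g_{xx}$.
\item Without a condition on $U$, stable branes realize every positive value of $\zeta/\eta$ at each fixed $v_s^2\in(-1,1/p)$.
\item For any potential, along a stable family with a conformal high temperature limit, $\int_{s_1}^\infty X\,d\ln s\geq0$ for every $s_1$.
\end{enumerate}
The case solved in \cite{Springer} is thus the borderline between two opposite inequalities.

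In section 2 we give the background equations and our assumptions, and in section 3 the equations for the fluctuations. The first two results are derived in section 4 and applied in section 5. The last two are derived in section 6. Technical steps are collected in the appendices.

We treat the $n$ scalars as a vector $\phi$. The symbols $\nabla$ and $\nabla\nabla$ denote the gradient and Hessian in field space. A prime is a derivative with respect to $r$, and a subscript $0$ denotes a value at the horizon. Inequalities between symmetric matrices refer to their quadratic forms. For $p=1$, $\eta$ stands for $s/4\pi$.

\section{Background Fields}

The action is that of \cite{Springer},
\be
\mathcal{S}=\frac{1}{16\pi G}\int d^{p+2}x\sqrt{-g}\left(\mathcal{R}-\tfrac12\partial_\mu\phi\cdot\partial^\mu\phi-U(\phi)\right).
\ee
We use the logarithm of the area density as radial coordinate:
\be
ds^2=e^{2r/p}\left(-h\,dt^2+dx_jdx^j\right)+\frac{e^{2B}}{p^2h}\,dr^2 .
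\ee
The functions $h$, $B$ and $\phi$ are smooth for $r\geq r_0$, and $h$ has a simple zero at $r_0$. Then $s=e^{r_0}/4G$, so $d\ln s=dr_0$. We assume that $U$ is smooth and is negative along the solution, and define
\be
W=\ln(-U),\qquad V=\phi',\qquad E=V+\nabla W,
\ee
\be
\kappa=\frac{p+1}{p}-\frac{|V|^2}{2},\qquad N=\frac{h}{h'},\qquad \Lambda=\frac1N+\kappa .
\ee
The Einstein equations are
\be
B'=\tfrac12|V|^2,\qquad h''=-\kappa h',\qquad -U=p^2e^{-2B}h\Lambda,
\label{einstein}
\ee
and the scalar equation $\Box\phi=\nabla U$ is
\be
V'=-\Lambda E.
\label{scalar}
\ee
It follows that $h'>0$, $\Lambda>0$, and
\be
N'=\Lambda N=1+\kappa N,\qquad \frac{\Lambda'}{\Lambda}=E\cdot V-\frac1N .
\label{Lambda}
\ee
Regularity at the horizon requires $E_0=0$. The temperature is
\be
T=\frac{p}{4\pi}\,e^{r_0/p-B_0}h'_0=\frac{1}{4\pi p}\,e^{r_0/p+B_0+W_0}.
\label{T}
\ee

We also need the first order response of the solution to a change of entropy,
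\be
\psi=\left.\frac{\partial\phi}{\partial r_0}\right|_r,\qquad
b=\left.\frac{\partial B}{\partial r_0}\right|_r,\qquad
\chi=\left.\frac{\partial\phi}{\partial r_0}\right|_{r-r_0}=\psi+V .
\ee
By (\ref{einstein}), $b'=V\cdot\psi'$. Our assumptions as $r\to\infty$ are:
\begin{itemize}
\item[(A1)] $h\to1$, $V'\to0$, and $V$ tends to a limit $V_\infty$ at which $\kappa>0$. In particular, $N$ grows exponentially.
\item[(A2)] The boundary metric and the sources are held fixed, in the sense that $b\to0$ and $N|\psi|^2$ is bounded.
\end{itemize}
For anti-de Sitter asymptotics $V_\infty=0$ and $N\sim e^{(p+1)r/p}$. The response of an operator of dimension $\Delta$ falls off as $e^{-\Delta r/p}$, so (A2) describes the standard quantization, $\Delta\geq(p+1)/2$. Allowing $V_\infty\neq0$ includes asymptotically Chamblin--Reall backgrounds.

Equation (\ref{EO}) now reads $\zeta/\eta=|\chi_0|^2$. Differentiating (\ref{T}) and using $E_0=0$ gives
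\be
v_s^2=\frac1p+\tfrac12|V_0|^2+b_0-V_0\cdot\chi_0 .
\label{vs}
\ee
Combining these,
\be
X=|\psi_0|^2+2b_0 .
\label{Xhorizon}
\ee

\section{Fluctuations}

The equations are simplest in the variable $y=\ln h$, which runs from $-\infty$ at the horizon to $0$ at the boundary. A dot denotes $d/dy=N\,d/dr$, so that $\ddot\xi=N^2(\xi''+\Lambda\xi')$ for any $\xi$. Define the symmetric matrix
\be
M=N^2\Lambda\left(\nabla\nabla W+EE^T\right),
\label{M}
\ee
which is $\mathcal{O}(h)$ at the horizon. Differentiating (\ref{scalar}) with respect to $r$ and using (\ref{Lambda}), we find
\be
\ddot V+\dot V+MV=0 .
\label{Veq}
\ee

Next let $\delta$ denote $\partial/\partial r_0$ at fixed $r-r_0$. The second equation in (\ref{Lambda}) can be written as $(\ln\Lambda)'=W'+\frac12|V|^2+\frac{p+1}{p}-\Lambda$. Its variation, together with (\ref{scalar}), gives
\be
\left[N\left(\delta\ln\Lambda-E\cdot\chi\right)\right]'=0 .
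\ee
The bracket vanishes at the horizon, so $\delta\ln\Lambda=E\cdot\chi$. The variation of (\ref{scalar}) then becomes
\be
\ddot\chi+M\chi=0,\qquad\text{and hence}\qquad \ddot\psi+M\psi=\dot V .
\label{chieq}
\ee
Thus $V$ and $\chi$ obey the same equation except for a friction term. Our results come from comparing the two.

The same matrix controls stability. For an isotropic perturbation with $q=0$, the gauge invariant variable $Z_0$ of \cite{Springer} vanishes. The equations given there for the vector $\xi=(Z_{\phi i})$ become
\be
\xi''+\Lambda\xi'-g_{rr}(\nabla\nabla U)\xi-g_{rr}V(\nabla U\cdot\xi)-V'(V\cdot\xi)-\omega^2g_{rr}g^{tt}\xi=0 .
\ee
Since $g_{rr}U=-\Lambda$, this is
\be
-\ddot\xi-M\xi=\omega^2N^2g_{rr}|g^{tt}|\,\xi .
\ee
This is a Sturm--Liouville problem with positive weight, and growing modes have $\omega^2<0$. Stability therefore means that
\be
Q[\xi]\equiv\int\left(|\dot\xi|^2-\xi\cdot M\xi\right)dy\geq0
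\label{Q}
\ee
for all $\xi$ of compact support. In Appendix \ref{boundary} we show that a cut-off version of $\psi$, inserted in (\ref{Q}), gives
\be
I\equiv-\int_{r_0}^\infty\psi\cdot V'\,dr=V_0\cdot\psi_0-b_0\geq0 .
\label{I}
\ee

\section{Sound Attenuation}

\subsection{General formula}

We pass to first order form, as is usual in Sturm comparison theory \cite{Reid}. Let $R$ and $S$ be the symmetric $n\times n$ matrices which are $\mathcal{O}(h)$ at the horizon and solve
\be
\dot R=M+R^2,\qquad \dot S=M+S^2-S .
\label{riccati}
\ee
Then (\ref{chieq}) and (\ref{Veq}) reduce to
\be
\dot\chi=-R\chi,\qquad \dot V=-SV .
\label{firstorder}
\ee
The difference $P=R-S$ obeys an equation which does not contain $M$:
\be
\dot P=P^2+PS+SP+S .
\label{Peq}
\ee
Appendix \ref{riccatiapp} shows that the brane is stable if and only if $R$ exists for all $y<0$. It also shows that $S$ then exists for all $y<0$, and that
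\be
P>-\tfrac12 .
\label{half}
\ee

Now define $Y=P\chi$. By (\ref{firstorder}),
\be
Y=-\dot\chi-S\chi=-\dot\psi-S\psi .
\label{Y}
\ee
Differentiating the last expression and using (\ref{chieq}) and (\ref{riccati}),
\be
\dot Y=M\psi-\dot V-(M+S^2-S)\psi-S\dot\psi=S(\chi+Y).
\label{Ydot}
\ee
Consider the function
\be
F=\tfrac12|\psi|^2+b+\psi\cdot Y .
\ee
Since $\dot b=V\cdot\dot\psi$, equations (\ref{Y}) and (\ref{Ydot}) give
\be
\dot F=(\chi+Y)\cdot(\dot\psi+S\psi)=-Y\cdot(\chi+Y).
\label{Fdot}
\ee
At the horizon $Y=0$, so $F=X/2$ by (\ref{Xhorizon}). At the boundary $F\to0$, as we prove in Appendix \ref{boundary}. Integrating (\ref{Fdot}), we find that \emph{every stable brane satisfies}
\be
\boxed{\;\frac{\zeta}{\eta}=2\left(\frac1p-v_s^2\right)+2\int_0^1\chi\cdot P(1+P)\chi\;\frac{dh}{h}\;}
\label{main}
\ee
The dispersion relation (\ref{sound}) is therefore
\be
\omega(q)=v_sq-\frac{iq^2}{4\pi T}\left[1-v_s^2+\int_0^1\chi\cdot P(1+P)\chi\;\frac{dh}{h}\right]+\mathcal{O}(q^3).
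\label{dispersion}
\ee

\subsection{Sign of the integral}

We use the following elementary fact. Suppose that a symmetric matrix $Z$ obeys $\dot Z=CZ+ZC^T+J$, where $C$ and $J$ are $\mathcal{O}(h)$ at the horizon. If $\dot\Gamma=C\Gamma$ with $\Gamma_0=1$, then
\be
Z(y)=\Gamma(y)\left[Z(-\infty)+\int_{-\infty}^y\Gamma^{-1}J\,(\Gamma^{-1})^T\,d\bar y\right]\Gamma(y)^T .
\label{sign}
\ee
In particular, if $Z$ vanishes at the horizon and $J$ is semidefinite of a fixed sign, then $Z$ has the same sign.

We apply this twice. First, $N\Lambda E=SV$ by (\ref{scalar}) and (\ref{firstorder}). The equation for $S$ can therefore be written as
\be
\frac{d}{dy}(hS)=C(hS)+(hS)C^T+hN^2\Lambda\,\nabla\nabla W,\qquad
C=\tfrac12S\left(1+\frac{VV^T}{\Lambda}\right).
\ee
Second, (\ref{Peq}) has the required form with $C=S+P/2$ and $J=S$. As long as $R$ and $S$ exist, we conclude that
\be
\nabla\nabla W\geq0\ \Rightarrow\ S\geq0\ \Rightarrow\ P\geq0,\qquad\quad
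\nabla\nabla W\leq0\ \Rightarrow\ S\leq0\ \Rightarrow\ P\leq0 .
\ee

In the convex case, $P(1+P)\geq P^2$. In the concave case, $S$ and $R=S+P$ are bounded above by zero. They are also bounded below up to any $y<0$, because $\dot R\geq M$ and $\dot S\geq M-\frac14$. They cannot diverge, and so the brane is stable. Moreover $-\frac12<P\leq0$, which gives $P(1+P)\leq-P^2$. Inserting these inequalities into (\ref{main}) proves our main result.

\medskip
\noindent\emph{If $\nabla\nabla\ln(-U)\geq0$ along the solution and the brane is stable, then}
\be
\frac{\zeta}{\eta}-2\left(\frac1p-v_s^2\right)\geq2\int|Y|^2dy\geq0 .
\label{convex}
\ee
\emph{If $\nabla\nabla\ln(-U)\leq0$ along the solution, then the brane is stable and}
\be
\frac{\zeta}{\eta}-2\left(\frac1p-v_s^2\right)\leq-2\int|Y|^2dy\leq0 .
\label{concave}
\ee

Suppose that $X=0$ in either case. Then $Y\equiv0$, so (\ref{Ydot}) gives $S\chi=0$, and (\ref{Y}) shows that $\chi$ is constant. Hence $V'=-\psi'$ and $I=-\frac12|\psi_0|^2$. By (\ref{I}) we must have $\psi_0=0$, and $\dot\psi=-S\psi$ then gives $\psi\equiv0$. Thus $V$ is constant: equality is possible only when $\phi$ is linear in $\ln g_{xx}$.

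\section{Example Applications}

For a single exponential, $-U\propto e^{\gamma\phi}$, the solution with $V=-\gamma$ has $M=P=0$. We recover $\zeta/\eta=\gamma^2=2(1/p-v_s^2)$. This is the special case of \cite{Springer}. In the notation used there, the condition $h\to1$ forces $a_0+a_2=p$.

Next consider any positive sum of exponentials,
\be
-U=\sum_ac_a\,e^{\gamma_a\cdot\phi},\qquad c_a>0 .
\ee
Here $\nabla\nabla W$ is the covariance matrix of the vectors $\gamma_a$, with weights proportional to $c_ae^{\gamma_a\cdot\phi}$. It is non-negative, so \emph{every stable brane in such a theory obeys Buchel's bound}. This class contains the $\cosh\gamma\phi$ potentials of \cite{GN}, the one-scalar potential of the GPPZ flow \cite{GPPZ}, and the dilatonic sectors of the $U(1)^3$ and $U(1)^4$ gauged supergravities in five and four dimensions \cite{Cvetic}.

A stable brane can violate the bound only if it probes a region where $W$ is not convex. This agrees with the known examples. The potential of \cite{GPR} has the form $-U=12\cosh\gamma\phi-m\phi^2$ with $m>0$, for which $W$ is concave at large $\phi$. The models of \cite{Attems} approach an infrared fixed point, which is a local maximum of $W$.

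Finally, consider $\mathcal{N}=4$ plasma on a two-dimensional surface of constant Ricci scalar $\beta$ \cite{Violation}. We reduce the Lagrangian $\mathcal{R}+12$ with the ansatz $ds_5^2=e^{-4u}ds_3^2+e^{2u}d\Sigma^2$. This gives our action with $p=1$, $\phi=\sqrt{12}\,u$, and
\be
-U=e^{-4u}\left(12+\beta e^{-2u}\right),\qquad
\frac{d^2W}{d\phi^2}=\frac{4\beta e^{-2u}}{(12+\beta e^{-2u})^2}.
\ee
For $\beta<0$ we must check that $U<0$. Since $u\to\infty$ at the boundary, $u$ has a minimum on $r\geq r_0$. There $dU/d\phi=\Box\phi\geq0$. This gives $|\beta|e^{-2u}\leq8$ at the minimum, and hence everywhere. It follows from (\ref{concave}) that \emph{the bound is strictly violated at all temperatures for $\beta<0$}, as the numerical results of \cite{Violation} indicated. For $\beta>0$ it holds strictly on every stable brane.

This example also provides a quantitative check of (\ref{main}). At $\beta=0$ one has $\kappa=4/3$ and $e^{-2u}=\tau/(\pi T)^2$, where $\tau=\sqrt{1-h}$. To first order in $\beta$, equations (\ref{riccati}) and (\ref{Peq}) are $\dot S+S=M$ and $\dot P=S$. With $c=\beta/(48\pi^2T^2)$, we find
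\be
M=\frac{c\,h}{\tau^3},\qquad hS=\frac{2c(1-\tau)^2}{\tau},\qquad P=2c\,\frac{1-\tau}{1+\tau}.
\ee
At zeroth order $\chi^2=2(1-v_s^2)$, so
\be
\frac{\zeta/\eta}{2(1-v_s^2)}\simeq1+2\int_0^1P\,\frac{dh}{h}
=1+\frac{2\ln2-1}{3}\,\frac{\beta}{(2\pi T)^2}.
\ee
This is equation (4.2) of \cite{Violation}, which was obtained from the sound quasinormal mode without use of (\ref{EO}).

\section{Arbitrary Potentials}

\subsection{Absence of a pointwise bound}

Take one scalar, and suppose that it is \emph{sourced}, meaning that $V\neq0$ at large $r$ and $\psi/V\to0$. By Appendix \ref{riccatiapp}, stability is then equivalent to the absence of zeros of $\chi$. For a stable brane, set $\rho=1+2P>0$. Equations (\ref{firstorder}), (\ref{Peq}) and (\ref{Ydot}) give
\be
\frac{d}{dy}\ln\frac{V}{\chi}=P,\qquad
\frac{d}{dy}\left(\rho V^2\right)=2P^2V^2,\qquad
\frac{d}{dy}(PV\chi)=-\chi\dot V .
\label{single}
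\ee
From (\ref{vs}), (\ref{I}) and the last of these,
\be
2\left(\frac1p-v_s^2\right)=V_\infty^2-2\int\chi\dot V\,dy=\lim_{r\to\infty}\rho V^2 .
\label{limit}
\ee
The first two equations in (\ref{single}) now show that $\zeta/\eta=V_0^2\exp(2\int P\,dy)$ and $2(1/p-v_s^2)=V_0^2\exp(2\int P^2\rho^{-1}dy)$. Therefore
\be
\frac{\zeta}{\eta}=2\left(\frac1p-v_s^2\right)\exp\left[\frac12\int_0^1\left(\rho-\frac1\rho\right)\frac{dh}{h}\right].
\label{ratio}
\ee

One may regard $\rho$, rather than $U$, as the free function. By (\ref{limit}), changing $\rho$ near the horizon, with the outer part of the solution held fixed, does not affect $v_s$. The measure $dh/h$, however, gives this region infinite weight in (\ref{ratio}). In Appendix \ref{deform} we use this to prove the following.

\medskip
\noindent\emph{Given a stable brane with one sourced scalar and any $x>0$, one can change $U$ near $\phi_0$ so as to obtain a stable brane with the same asymptotics, the same $v_s$, and $\zeta/\eta=x$.}
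\medskip

\noindent The starting solution may be asymptotically anti-de Sitter. Starting instead from the Chamblin--Reall solutions covers every $v_s^2\in(-1,1/p)$. Hence no weakened form of (\ref{bound}), with a smaller coefficient or another positive function of $v_s$, holds for all potentials.

\subsection{The bound on average}

A corrected inequality does hold for all potentials. It involves the butterfly velocity \cite{butterfly}, which in our coordinates is $v_B^2=h_0'/2$. Integrating $h''=-\kappa h'$ reproduces Mezei's bound \cite{Mezei},
\be
v_B^2=\frac12\int_0^1\kappa\,dh\leq\frac{p+1}{2p}.
\label{mezei}
\ee
By (\ref{einstein}), $h_0'=e^{W_0+2B_0}/p^2$, so that
\be
\frac{d\ln v_B^2}{d\ln s}=-V_0\cdot\chi_0+|V_0|^2+2b_0=b_0-I .
\ee
Then (\ref{Xhorizon}) becomes $X=4\,d\ln v_B/d\ln s+|\psi_0|^2+2I$. Using (\ref{I}), \emph{every stable brane, with any number of scalars, satisfies}
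\be
\frac{\zeta}{\eta}\geq2\left(\frac1p-v_s^2\right)+4\,\frac{d\ln v_B}{d\ln s}.
\label{corrected}
\ee
Buchel's bound can thus fail only where $v_B$ decreases with increasing entropy.

Now consider a family of stable branes which depends smoothly on $s\geq s_1$. Suppose that it becomes conformal as $s\to\infty$, in the sense that $v_B^2\to(p+1)/2p$ and $s/T^p$ tends to a constant $c_{UV}>0$. Integrating (\ref{corrected}) and using (\ref{mezei}),
\be
\int_{s_1}^\infty\left[\frac{\zeta}{\eta}-2\left(\frac1p-v_s^2\right)\right]\frac{ds}{s}
\;\geq\;2\ln\frac{p+1}{2p\,v_B^2(s_1)}\;\geq\;0 .
\label{average}
\ee
Any violation of the bound is therefore compensated by an excess at higher entropy.

Note that $1-pv_s^2=d\ln(s/T^p)/d\ln s$. If the family extends to an infrared fixed point, with $s/T^p\to c_{IR}$ as $s\to0$, then (\ref{average}) gives
\be
\int_0^\infty\frac{\zeta}{\eta}\,\frac{ds}{s}\;\geq\;\frac2p\,\ln\frac{c_{UV}}{c_{IR}} .
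\ee

\section{Conclusion}

We have expressed the sound attenuation of a general stable Einstein-scalar black brane as its Chamblin--Reall value plus one radial integral, (\ref{dispersion}). The main results are the inequalities (\ref{convex}) and (\ref{concave}), which fix the sign of this integral from the convexity of $\ln(-U)$. They involve no expansion about a conformal or adiabatic limit. Some condition on the potential is necessary for any pointwise bound in terms of $v_s$, whereas (\ref{corrected}) and (\ref{average}) require no convexity.

Stability is an assumption in the convex case and a consequence in the concave case. We have also assumed a two-derivative action, a flat metric on field space, and vanishing charge density. Curvature of the field space and gauge fields would add terms to $M$, and it would be interesting to find what replaces convexity in those theories.

\appendix

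\section{The Riccati Equations}
\label{riccatiapp}

Since $M=\mathcal{O}(h)$, there are unique matrix solutions of
\be
\ddot\Phi+M\Phi=0,\qquad \ddot\Psi+\dot\Psi+M\Psi=0
\ee
which are regular at the horizon and equal to the identity there. The remaining solutions diverge like $y$ and $1/h$ respectively, so $\chi=\Phi\chi_0$ and $V=\Psi V_0$. Near the horizon, define
\be
R=-\dot\Phi\,\Phi^{-1},\qquad S=-\dot\Psi\,\Psi^{-1}.
\ee
These are $\mathcal{O}(h)$ and satisfy (\ref{riccati}) and (\ref{firstorder}). They are symmetric because the Wronskians $\Phi^T\dot\Phi-\dot\Phi^T\Phi$ and $h(\Psi^T\dot\Psi-\dot\Psi^T\Psi)$ are constant and vanish at the horizon.

If $R$ exists for all $y<0$, integration by parts gives $Q[\xi]=\int|\dot\xi+R\xi|^2dy\geq0$, so the brane is stable.

Conversely, suppose that the brane is stable. Inequality (\ref{Q}) extends to continuous, piecewise smooth $\xi$ which vanish near the boundary and are regular at the horizon. Indeed, cutting off such a $\xi$ linearly on $-2L<y<-L$ changes $Q$ by an amount which vanishes as $L\to\infty$.

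Suppose now that $\Phi(y_1)v=0$ for some vector $v$ and some $y_1<0$. Let $\xi=\Phi v$ for $y<y_1$, and $\xi=0$ otherwise. Then $Q[\xi]=0$, so $\xi$ minimizes $Q$. The first variation $2\dot\xi(y_1^-)\cdot\delta\xi(y_1)$ must vanish, and hence $\dot\Phi(y_1)v=0$. Uniqueness for the differential equation gives $v=0$. Thus $\Phi$ is invertible and $R$ exists everywhere.

Finally, on the interval where $S$ exists, (\ref{Peq}) shows that the matrix $\rho=1+2P$ obeys
\be
\dot\rho=S\rho+\rho S+2P^2,\qquad \rho_0=1 .
\ee
By (\ref{sign}), $\rho>0$, which is (\ref{half}). Hence $S<R+\frac12$. Together with $\dot S\geq M-\frac14$, this prevents $S$ from diverging at any $y<0$.

\section{Boundary Terms}
\label{boundary}

By (A1) and (A2), $\psi$ and $1/N$ decay exponentially, while $V$, $V'$ and $\chi$ are bounded. The integral in (\ref{I}) therefore converges. Its value follows by integrating by parts and using $b'=V\cdot\psi'$.

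To find its sign, let $\theta(r)$ equal $1$ for $r<L$, decrease linearly to zero at $r=2L$, and vanish beyond. Using (\ref{chieq}),
\be
0\leq Q[\theta\psi]=-\int\theta^2\,\psi\cdot V'\,dr+\int\theta'^2N|\psi|^2\,dr .
\ee
The last term is $\mathcal{O}(1/L)$ by (A2). Letting $L\to\infty$ gives $I\geq0$.

The limit of $F$ needs more care, because $Y$ can grow near the boundary. Define
\be
\widetilde F=F+\int_r^\infty\frac{|\chi|^2}{2N}\,d\bar r ,
\ee
so that $\widetilde F-\psi\cdot Y\to0$. From (\ref{Fdot}) and (A2),
\be
\widetilde F'=-\frac{|Y|^2+|Y+\chi|^2}{2N}\leq-k\,(\psi\cdot Y)^2
\label{Ftilde}
\ee
for some constant $k>0$. Thus $\widetilde F$ has a limit, possibly $-\infty$. If this limit were not zero, then $1/\widetilde F$ would have a finite limit. We would also have $|\psi\cdot Y|\geq|\widetilde F|/2$ at large $r$, and hence $(1/\widetilde F)'\geq k/4$, which is a contradiction. Therefore $\widetilde F\to0$ and $F\to0$. Equation (\ref{Ftilde}) also shows that $\int|Y|^2dy$ is finite, so the integral in (\ref{main}) converges absolutely.

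\section{Deformation of the Potential}
\label{deform}

Let $D=2(1/p-v_s^2)$, which is positive by (\ref{single}) and (\ref{limit}), and let $K=(p+1)/p+D$. Choose $h_1>0$ so small that $\rho\geq3/4$ for $h\leq h_1$, and that $h'>2Kh_1$ at $h=h_1$. Replace $\rho$ by
\be
\tilde\rho=\rho+\epsilon\,\sigma(y),\qquad|\epsilon|\leq\tfrac14 .
\ee
Here $\sigma$ is smooth, takes values in $[0,1]$, has compact support in $y<\ln h_1$, and equals $1$ on an interval of length $L$. Define
\be
\tilde P=\frac{\tilde\rho-1}{2},\qquad
\tilde S=\frac{\dot{\tilde P}-\tilde P^2}{\tilde\rho},\qquad
\tilde R=\tilde P+\tilde S,\qquad
\tilde M=\dot{\tilde S}-\tilde S^2+\tilde S .
\ee
These satisfy (\ref{riccati}) and (\ref{Peq}) identically. Let $\tilde V$ and $\tilde\chi$ solve (\ref{firstorder}) and agree with $V$ and $\chi$ for $h\geq h_1$. They have no zeros. Near $h=0$ they are constant multiples of $V$ and $\chi$, and so are smooth in $h$.

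By (\ref{single}), $\tilde\rho\tilde V^2$ is non-decreasing with limit $D$. Since $\tilde\rho\geq\frac12$ for $h\leq h_1$, we have $\tilde V^2\leq2D$ and $|\tilde\kappa|\leq K$ there, for all $\epsilon$ and $L$.

We now rebuild the background, keeping it unchanged for $h\geq h_1$. The equation $dh'/dh=-\tilde\kappa$ determines $h'$ as a function of $h$. By the choice of $h_1$, both $h'$ and $h\Lambda=h'+\tilde\kappa h$ are positive on $[0,h_1]$. Quadratures then give $r$, $B$ and $\phi$. Since $\phi$ is strictly monotonic, the last equation in (\ref{einstein}) defines a smooth negative potential $\tilde U(\phi)$, which we extend smoothly past the new horizon value. Differentiating that equation and dividing by $\tilde V$ gives (\ref{scalar}), so we have a solution.

By (\ref{Veq}), the function (\ref{M}) for this solution is $\tilde M$. The brane is stable because $\tilde R$ exists everywhere. The static perturbation $\tilde\chi$ is regular at the horizon and agrees with $\chi$ near the boundary, so it satisfies (A2). The speed of sound is unchanged by (\ref{limit}).

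Finally, $\rho-1/\rho$ has slope at least $1$ as a function of $\rho$. As $\epsilon$ varies, the change in the integral in (\ref{ratio}) therefore covers the interval $[-L/4,L/4]$. Since $L$ is arbitrary, $\zeta/\eta$ takes every positive value.

\end{document}
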